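# The Basin Boundaries of Generic Soft Sphere Packings Have Codimension Exactly One

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basins of attraction organize the configuration space of glasses and granular packings. Recent simulations of Hertzian disks indicate that these basins are not fractal, but simulations have finite resolution, and the relevant theorems on gradient flows require more smoothness than contact potentials have. We prove that, for generic Hertzian spheres, the boundary of every basin has box-counting dimension exactly $D-1$, where $D$ is the dimension of configuration space. This holds for any number of particles, any density and any spatial dimension $d\ge2$, with the potential rounded in an arbitrarily small region around coincident centers. An arbitrarily weak dependence of stiffness on particle size makes almost every choice of radii generic. For exactly equal stiffnesses, the statement remains conditional on the absence of degenerate saddles. With no genericity assumption, we prove that an initial error $\epsilon$ becomes macroscopic by time $T$ for at most a fraction $e^{o(T)}\epsilon$ of starting points.

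---

Steepest descent divides the configuration space of a particle system into basins of attraction, one for each energy minimum [1]. The volumes of the basins set the probabilities of jammed packings [2]. Their boundaries set how predictable a quench is. If the boundary has box-counting dimension $d_B$ in a space of dimension $D$, an initial error $\epsilon$ puts the outcome in doubt for a fraction of roughly $\epsilon^{D-d_B}$ of starting points [3].

Fractal or chaotic landscapes have been suggested on the grounds of power-law basin volumes [4] and of strong sensitivity to the minimization protocol [5,6]. Suryadevara, Casiulis and Martiniani [7] attributed such evidence to inadequate numerical methods. Using an accurate ODE solver, they concluded that the basins of Hertzian disks are not fractal. Their box counts on planar slices for $128$ disks gave $1.17\pm0.05$ and $1.10\pm0.08$ at two densities, where a nonfractal boundary would give $1$. No finite resolution can decide whether this excess disappears.

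Existing theorems do not decide it either. Trajectories that converge to linearly unstable saddles lie in countably many hypersurfaces [8]. This bounds their Hausdorff dimension but not $d_B$, because the sheets may accumulate. Stable manifolds have finite volume for smooth Morse–Smale gradient flows [9], but rattlers destroy the Morse property, and transversality is not known. Yomdin's theorem bounds volume growth by entropy [10], but for a $C^r$ flow it carries an extra term proportional to $1/r$, and the Hertzian force is not even $C^2$. Recent rigorous results concern the non-oscillation of single gradient trajectories [11] and the basins of a Kuramoto-type model [12].

The obstacle is real: in App. F we construct energies of any finite smoothness, with only minima and linearly unstable saddles, whose basin boundaries have upper box-counting dimension arbitrarily close to $D$. A proof must therefore use more about the potential. We use its piecewise algebraic form.

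*Model –* We consider $N$ spheres of radii $R_i$ in a periodic cube of side $L$, in dimension $d\ge2$. A configuration is a point $X$ of the torus $\mathbb T=(\mathbb R/L\mathbb Z)^D$, with $D=Nd$. Removing global translations would change no codimension. The energy is

$$E(X)=\sum_{i<j}k_{ij}\,w\!\left(r_{ij}^2/\sigma_{ij}^2\right),\qquad w(z)=(1-\sqrt z)_+^{\alpha}. \tag{1}$$

Here $r_{ij}$ is the periodic distance between centers, $\sigma_{ij}=R_i+R_j<L/2$, the stiffnesses $k_{ij}$ are positive, and $\alpha>2$ is rational. Ref. [7] has $d=2$, $\alpha=5/2$ and $k_{ij}=1$.

The force is undefined when two centers coincide. We therefore fix an arbitrarily small $a\in(0,1)$ and replace $w$ on $[0,a^2]$ by its second-order Taylor polynomial at $a^2$. The fraction of trajectories that this changes tends to zero with $a$ (App. E).

Let $\Phi_t$ be the flow of $\dot X=-\nabla E$, lifted to $\mathbb R^D$ when convenient. Let $H$ be the Hessian, and let $\Lambda\ge1$ bound both $|\nabla E|$ and $\|H\|$. We write $B(X,\epsilon)$ for a closed ball, $K_\epsilon$ for the closed $\epsilon$-neighborhood of a set $K$, and $\mathrm{Vol}$ for the fraction of $\mathbb T$ that a set occupies. Constants $c,C>0$ may depend on the landscape and may change from line to line.

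A *minimum* is a connected component of the set of local minima, which allows for rattlers and unjammed states. Its *basin* is the set of points that converge to it. There are finitely many basins, and they are open (App. A). The complement $\Sigma$ of their union is thus compact and invariant, and it contains every basin boundary. An equilibrium is a *strict saddle* if $H$ has a negative eigenvalue there. It is a *degenerate saddle* if it is neither a strict saddle nor a local minimum.

We first bound the sensitivity of the flow for all parameter values. We then deduce that $d_B=D-1$ when there is no degenerate saddle, and show that this condition is generic.

*Ruling out exponential sensitivity –* Our first result makes no assumption on the equilibria.

**Theorem 1.** *For every $\eta,b>0$ there is a $C$ such that, for all $T\ge0$ and $\epsilon>0$,*

$$\mathrm{Vol}\Big\{X:\ \max_{0\le t\le T}\operatorname{diam}\Phi_t\big(B(X,\epsilon)\big)>b\Big\}\le C e^{\eta T}\epsilon. \tag{2}$$

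The plan is Yomdin's [10]: cover the trajectories by tubes, then approximate the flow in each tube by polynomials. Taylor expansion is unavailable here, because contacts open and close. We instead use exponentially thin tubes, of the kind that appear in neutralized entropy [13], and piecewise polynomials. The first ingredient is that few such tubes are needed (App. B).

**Lemma 1.** *For every $\eta>0$ there is a $\chi>0$ such that, for all large $T$, the cube $[0,L]^D$ splits into at most $e^{\eta T}$ classes, with any two trajectories from one class staying within $e^{-\chi T}$ of each other on $[0,T]$.*

A finite list of nonzero polynomials, called *walls*, divides space into *cells* on which each wall has a fixed sign in $\{-,0,+\}$. A *spline* is a map that equals one polynomial, its *piece*, on each cell. It has degree $n$ if all walls and pieces have degree at most $n$. The second ingredient is that splines approximate the flow in a thin tube very efficiently (App. C).

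**Lemma 2.** *There is a $\beta\ge\Lambda+1$ with the following property. For all $A,\eta>0$ there is an $n$ such that, for every $\tau\ge n$ and every $Z$, some spline of degree $n$ with at most $e^{\eta\tau}$ walls is within $e^{-A\tau}$ of $\Phi_\tau$ on $B(Z,2e^{-\beta\tau})$.*

*Proof of Theorem 1.* The left side of (2) increases with $T$ and is at most $1$, so we may take $T$ large and $\epsilon\le1$. Apply Lemma 1 with $\eta/2$, and set

$$J=\lceil\beta/\chi\rceil,\qquad \tau=T/J,\qquad \rho=e^{-\beta\tau}\ge e^{-\chi T}.$$

The integer $J$ does not depend on $T$.

Fix a class, and let $Z_j$ be the position of one of its trajectories at time $j\tau$. Apply Lemma 2 with $A=\Lambda J+\beta+1$ and an exponent $\eta'$ chosen below. It gives splines $\Psi_j$ that approximate $\Phi_\tau$ on $B(Z_j,2\rho)$. For any $X\in\mathbb R^D$, put $X_0=X$ and $X_{j+1}=\Psi_j(X_j)$. Call $X$ *tracked* if $|X_j-Z_j|\le2\rho$ for $0\le j\le J$.

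The map $\Phi_\tau$ is $e^{\Lambda\tau}$-Lipschitz. If the tracking inequality holds at all indices below $j$, it follows that

$$|X_j-\Phi_{j\tau}X|\le Je^{\Lambda T-A\tau}\le\rho .$$

By induction on $j$, every member of the class is tracked. Moreover, the trajectories of any two tracked points are within $6\rho$ at the times $j\tau$. They are therefore within $6\rho e^{\Lambda\tau}\le6e^{-\tau}\le b$ throughout $[0,T]$.

Each $X_j$ is a spline function of $X$. The walls of $X_{j+1}$ are those of $X_j$, together with the nonzero polynomials $p\circ P$, where $p$ is a wall of $\Psi_j$ and $P$ is a piece of $X_j$. By fact (F2) of App. A, the numbers of walls satisfy

$$M_{j+1}\le M_j+C(M_j+1)^De^{\eta'\tau}.$$

Add the walls $|P-Z_j|^2-4\rho^2$ for all pieces $P$ of each $X_j$. Whether a point is tracked then depends only on its cell. For large $\tau$ there are at most $e^{C_J\eta'\tau}$ walls, where $C_J$ depends only on $J$ and $D$. Choose $\eta'$ so that this is at most $e^{\eta T/2}$.

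Collecting all classes gives at most $e^{\eta T}$ walls, of degree bounded independently of $T$. If $B(X,\epsilon)$ meets none of their zero sets, all its points are tracked for the class of $X$. The set in (2) thus lies within $\epsilon$ of these zero sets. By (F3), each contributes volume at most $C\epsilon$. ∎

*Dimension of basin boundaries –* Theorem 1 concerns finite times. To reach the boundary itself we combine it with an escape estimate (App. B), in the spirit of the relation between dimension, entropy and escape rate in transient chaos [14].

**Lemma 3.** *Let $K\subset\mathbb T$ be compact, and suppose that all equilibria in $K$ are strict saddles. There are $b,C_1>0$ such that, for all small $\epsilon$ and all $X\in K$, some trajectory starting in $B(X,\epsilon)$ lies outside $K_b$ at some time $t\le C_1\log(1/\epsilon)$.*

**Theorem 2.** *Let $K\subset\mathbb T$ be compact and forward invariant, and suppose that all equilibria in $K$ are strict saddles. For every $\eta>0$ there is a $C$ such that*

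$$\mathrm{Vol}(K_\epsilon)\le C\epsilon^{1-\eta}\qquad(0<\epsilon\le1). \tag{3}$$

*If the landscape has no degenerate saddle, (3) holds for $K=\Sigma$. If it also has at least two minima, the boundary of every basin has box-counting and Hausdorff dimension exactly $D-1$.*

*Proof.* Let $X'\in K_\epsilon$ with $\epsilon$ small. The ball $B(X',2\epsilon)$ contains a point whose trajectory stays in $K$. By Lemma 3, it also contains a point whose trajectory leaves $K_b$ by time $T=C_1\log(1/\epsilon)$. Theorem 1, with exponent $\eta/C_1$ and radius $2\epsilon$, gives (3). The set $\Sigma$ contains no local minimum, which proves the second statement.

By the neighborhood characterization of box-counting dimension [15], (3) bounds the upper box-counting dimension by $D-1$. For the lower bound, choose $B(Z,r)$ in a basin $\mathcal B$ and $B(Z',r)$ in another basin. Every segment from $Z+x$ to $Z'+x$ with $|x|\le r$ meets $\partial\mathcal B$. A projection of $\partial\mathcal B$ therefore contains a $(D-1)$-dimensional disk. The Hausdorff dimension is thus at least $D-1$, and so is the lower box-counting dimension. ∎

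*Generality of the result –* Degenerate saddles are exceptional (App. D).

**Theorem 3.** *(a) For any radii and box size, there is no degenerate saddle when the stiffnesses $(k_{ij})$ lie outside the zero set of a certain nonzero polynomial.*

*(b) There is an integer $q_0=q_0(N,d,\alpha)$ with the following property. Let $k_{ij}=\sigma_{ij}^{\,\nu}$, where $q\nu\notin\mathbb Z$ for $q=1,\dots,q_0$. Then, at any fixed packing fraction, almost every admissible choice of radii gives a landscape with no degenerate saddle.*

Part (b) needs no disorder beyond continuous polydispersity. It covers every irrational $\nu$ and every $\nu$ with $0<|\nu|<1/q_0$.

We have not been able to exclude degenerate saddles at $\nu=0$ exactly, which is the model simulated in Ref. [7]. There, Theorem 1 holds as stated. So does (3), for the points of $\Sigma$ whose trajectories avoid any chosen open neighborhood of the degenerate saddles. The statement about the whole boundary is conditional on there being no such saddles.

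The proofs of Theorems 1 and 2 use only that $w$ is $C^2$, semialgebraic and of finite range. They also cover attractive interactions, such as a Lennard-Jones potential joined in a $C^2$ way to a polynomial core and cutoff.

*Low-dimensional cuts –* We now turn to the quantities measured in Ref. [7]. In the next two statements we assume that there is no degenerate saddle.

**Corollary 1.** *Let $W$ be a cube in a $p$-dimensional linear subspace. For almost every $X$, the slice $\{y\in W: X+y\in\Sigma\}$ has upper box-counting dimension at most $p-1$. Its dimension is exactly $p-1$ if $X+W$ meets two basins.*

*Proof.* Let $W'$ be the unit neighborhood of $W$ in the subspace. For $\epsilon\le1$, the $\epsilon$-neighborhood of the slice lies in $\{y\in W':X+y\in\Sigma_\epsilon\}$. The $p$-volume of this set has mean $|W'|\,\mathrm{Vol}(\Sigma_\epsilon)$ over $X$. By (3), Markov's inequality and the Borel–Cantelli lemma, it is almost surely at most $\epsilon^{1-2\eta}$ for all sufficiently small $\epsilon=2^{-j}$. Let $\eta\to0$ along a sequence. The lower bound follows by projection, as in Theorem 2. ∎

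The limiting box-counting dimension on a random plane is thus $1$. A random segment almost surely has only $\epsilon^{-o(1)}$ basin intersections longer than $\epsilon$, since each contributes a length of order $\epsilon$ to the neighborhood of a nonempty slice. This excludes a power-law proliferation of short intersections.

*Full-dimensional survival –* Let $P_{in}(\epsilon)$ be the probability that a uniformly random point stays in its basin after a kick of length $\epsilon$ in a uniformly random direction.

**Corollary 2.** *If there are at least two minima, then for every $\eta>0$ and all small $\epsilon$,*

$$c\,\epsilon\le1-P_{in}(\epsilon)\le C\epsilon^{1-\eta}.$$

*The uncertainty exponent is therefore exactly $1$.*

*Proof.* A point can change basin only if it lies in $\Sigma_\epsilon$, so (3) gives the upper bound. For the lower bound, take $\mathcal B,Z,Z',r$ as in the proof of Theorem 2, and let

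$$f(v)=\mathrm{Vol}\{X:\mathbf 1_{\mathcal B}(X)\ne\mathbf 1_{\mathcal B}(X+v)\}.$$

Translation invariance gives $f(mv)\le mf(v)$ for integers $m\ge1$. Also $f\ge c$ on $B(Z'-Z,r/2)$. For unit vectors $u$ in a fixed open set, some $m\le C/\epsilon$ puts $m\epsilon u$ in that ball. For these directions, $f(\epsilon u)\ge c\epsilon$. ∎

*Conclusions –* For generic soft spheres, the absence of fractal basin boundaries observed in Ref. [7] is a theorem, valid at every particle number and density and in every dimension $d\ge2$. It requires neither isolated equilibria nor transversal stable and unstable manifolds.

Our constants depend on the landscape and are not explicit. The results are therefore compatible with a sensitivity that grows rapidly with $N$ [5,6], and they do not address the hierarchy of minima as $N\to\infty$. We have not proved that boundaries have finite area or that intersection lengths are log-normal. The harmonic case $\alpha=2$ remains open, as does the exclusion of degenerate saddles at equal stiffness.

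## Appendix A: Algebraic properties of the model

The rounded $w$ is $C^2$, and $w''$ is Hölder continuous with exponent $\theta=\min(1,\alpha-2)$. We have $w=w'=w''=0$ on $[1,\infty)$. Since $w''(a^2)>0$, rounding preserves $w'<0$ on $[0,1)$. On any ball in $\mathbb R^D$, the energy is a finite sum over pairs and periodic images. It is *semialgebraic* there, meaning that its graph is described by finitely many polynomial sign conditions.

We use four standard facts.

**(F1)** (Tarski–Seidenberg [16].) A condition built from polynomial inequalities, Boolean operations and quantifiers is equivalent to a Boolean combination of polynomial sign conditions. Their number and degrees are bounded independently of the real constants in the condition. The set it defines has finitely many connected components.

**(F2)** [16] A list of $M$ polynomials of degree at most $n$ in $m$ variables has at most $C(n,m)(M+1)^m$ nonempty cells.

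**(F3)** [17] Within a fixed ball of $\mathbb R^D$, the $\epsilon$-neighborhood of the zero set of a nonzero polynomial of degree at most $n$ has volume at most $C\epsilon$. The constant depends only on $n$, $D$ and the ball.

**(F4)** (Łojasiewicz–Kurdyka [18].) A $C^1$ semialgebraic function has finitely many critical values. Near a critical point with value $E_*$, it satisfies $|\nabla E|\ge c|E-E_*|^{1-\mu}$ for some $\mu\in(0,1)$.

Let $\mathcal V$ be the set of critical values. By (F4) and compactness, $|\nabla E|\ge c\operatorname{dist}(E,\mathcal V)^{1-\mu}$ on all of $\mathbb T$, with a single $\mu$. Any piece of trajectory therefore obeys

$$\text{length}=\int\frac{|dE|}{|\nabla E|}\le C\,(\text{energy lost})^{\mu}. \tag{A1}$$

In particular, all trajectories converge, and their lengths are bounded by a common constant $\ell$.

By (F1) there are finitely many minima, so each is relatively open in the set of local minima. Let $Z$ be a local minimum, and take a small ball around it on which $E\ge E(Z)$. A trajectory starting close enough to $Z$ can lose only a little energy in this ball, so by (A1) it stays near $Z$. Its limit has energy $E(Z)$, because $\mathcal V$ is finite. The limit is thus a local minimum near $Z$, and it belongs to the same minimum. Hence a neighborhood of $Z$ lies in its basin, and continuity of the flow shows that basins are open.

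## Appendix B: Tubes and escape

Lemmas 1 and 3 both rest on the symmetry of the Hessian, through a version of logarithmic convexity [19]. Put $c_0=2D+2$.

**Lemma 4.** *Suppose that two distinct trajectories stay, during $[t_0,t_1]$, in a ball on which $\|H-H(Z)\|\le\gamma$. Their difference $y$ satisfies*

$$|y(t)|\le e^{c_0\gamma(t_1-t_0)}\max\big(|y(t_0)|,|y(t_1)|\big). \tag{B1}$$

*If $H(Z)y(t_0)=-\lambda y(t_0)$, then also*

$$|y(t)|\ge e^{(\lambda-c_0\gamma)(t-t_0)}|y(t_0)|. \tag{B2}$$

*Proof.* Averaging $H$ along the segment between the trajectories gives $\dot y=(S+\Gamma(t))y$, with $S=-H(Z)$ and $\|\Gamma\|\le\gamma$. Set $u=y/|y|$, $q=u\cdot Su$ and $v=Su-qu$. Then

$$\dot q=2|v|^2+2v\cdot\Gamma u\ge2|v|(|v|-\gamma).$$

Since $S$ is symmetric, $|v|\ge\operatorname{dist}(q,\operatorname{spec}S)$. So $q$ can pass downward only through values within $\gamma$ of the spectrum. These values have total length at most $2D\gamma$, so $q(t)\ge q(s)-2D\gamma$ for $t\ge s$.

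The rate $g=\frac{d}{dt}\log|y|$ differs from $q$ by at most $\gamma$. This gives (B2), and also $g(t)\ge g(s)-c_0\gamma$ for $t\ge s$. If $g(t)\le0$, then $g\le c_0\gamma$ at all earlier times, and we compare $y(t)$ with $y(t_0)$. Otherwise $g\ge-c_0\gamma$ at all later times, and we compare with $y(t_1)$. This proves (B1). ∎

*Proof of Lemma 1.* Set $\gamma=\eta/(6Dc_0)$. Choose $r$ so that $H$ varies by at most $\gamma$ over distances up to $2r$. Fix a finite $r$-net of the $\ell$-neighborhood of $[0,L]^D$.

Divide $[0,T]$ into $O(T)$ equal steps of duration at most $r/(2\Lambda)$. For a given trajectory, group consecutive steps into intervals during which it travels a length between $r/2$ and $r$, allowing a shorter last one. There are at most $m=\lceil2\ell/r\rceil+1$ intervals. During each, the trajectory stays within $2r$ of a net point. Record the intervals and these net points, which leaves at most $(CT)^m$ possibilities.

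For an interval of duration $T_j$, also record the positions at its two ends on a grid whose cubes have diameter $e^{-\chi T-c_0\gamma T_j}$. By (B1), two trajectories with the same record stay within $e^{-\chi T}$. Since $\sum_jT_j=T$, the number of records is at most

$$(CT)^m\exp\big(2Dm\chi T+2Dc_0\gamma T\big).$$

With $\chi=\eta/(6Dm)$, this is at most $e^{\eta T}$ for large $T$. ∎

*Proof of Lemma 3.* The continuous function $\max(|\nabla E|,-\lambda_{\min}(H))$ is positive on $K$. It is therefore at least some $\lambda>0$ on some $K_b$. Choose $r$ so that, over distances up to $2r$, the gradient varies by at most $\lambda/2$ and $H$ by at most $\lambda/(2c_0)$. By (A1), traveling a length $r$ costs at least a fixed energy $2\Delta>0$.

For small $\delta$, put $t(\delta)=(4/\lambda)\log(1/\delta)$. We claim that every $Z\in K_b$ has a point $Z'\in B(Z,\delta/2)$ with

$$E(\Phi_{t(\delta)}Z')\le E(Z)-\Delta .$$

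Since $E(Z')\le E(Z)+\Lambda\delta/2$, it suffices to find a $Z'$ whose trajectory travels a length $r$ by time $t(\delta)$.

If $|\nabla E(Z)|\ge\lambda$, take $Z'=Z$, whose speed is at least $\lambda/2$ until it has done so. Otherwise let $u$ be a unit eigenvector of $H(Z)$ with eigenvalue at most $-\lambda$. If neither $Z$ nor $Z+\delta u/2$ traveled a length $r$, both would stay in $B(Z,2r)$. By (B2), their final separation would be at least $1/(2\delta)>4r$, a contradiction. This proves the claim.

Start from $Z_0=X$ and $\delta_0=\epsilon$. While $Z_j\in K_b$, set

$$t_j=t(\delta_j),\qquad Z_{j+1}=\Phi_{t_j}Z_j',\qquad \delta_{j+1}=\tfrac12e^{-\Lambda t_j}\delta_j .$$

The backward flow is $e^{\Lambda t}$-Lipschitz, so $B(Z_{j+1},\delta_{j+1})\subset\Phi_{t_j}B(Z_j,\delta_j)$. Each $Z_j$ is therefore reached from $B(X,\epsilon)$ at time $t_0+\dots+t_{j-1}$. The energy falls by at least $\Delta$ at each step, so some $Z_j$ lies outside $K_b$ after a number of steps bounded independently of $\epsilon$. Finally $t_{j+1}\le Ct_j$, so the total time is $O(\log(1/\epsilon))$. ∎

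## Appendix C: Spline approximation of the flow

We define a class of functions, related to Yomdin's semialgebraic complexity [20], and show that Picard iteration preserves it.

Use variables $(x,t)\in\mathbb R^m\times\mathbb R$, and allow only walls of the form $p(x)$ or $t-\xi(x)$, with $p$ and $\xi$ polynomials. Given a large scale $\tau$, a spline has *order* $n$ if it has degree $n$ and the coefficients of its pieces and of its $\xi$'s are at most $e^{n\tau}$ in modulus. Fixing $t$ gives a spline in $x$ alone.

Consider a family of Borel functions $g$, each with a scale $\tau$ and a domain $Q\times[0,\tau]$. Assume that $|x|$ and $|g|$ are at most $e^{C\tau}$ on the domain, with one $C$ for the whole family. We call the family *tame* if, for all $A,\eta>0$, there is an $n$ such that every member with $\tau\ge n$ is uniformly within $e^{-A\tau}$ of a spline of order $n$ with at most $e^{\eta\tau}$ walls. Vectors and matrices are treated entrywise.

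By (F2), such a spline has at most $e^{(m+2)\eta\tau}$ pieces for large $\tau$. Since $\eta$ is arbitrary, it is enough below to produce $e^{C\eta\tau}$ walls, with $C$ independent of $\eta$.

**(T1)** *Sums of two tame families, products of two tame families, and integrals $\int_0^tg(x,s)\,ds$ of a tame family are tame.*

For sums and products, merge the lists of walls. For the integral, include $\xi_0=0$ among the $\xi_i$ and add all nonzero differences $\xi_i-\xi_j$ as walls. On each new cell the ordering of $t,\xi_0(x),\xi_1(x),\dots$ is fixed. The integral of the spline is then a fixed sum of integrals of pieces between polynomial limits. It is a polynomial of bounded degree with coefficients $e^{O(\tau)}$. In all three cases the error grows by at most a factor $e^{C\tau}$, which we offset by increasing $A$.

**(T2)** *Suppose that a family obeys the size bounds above. Suppose also that, for all $A,\eta>0$, each member of large scale is within $e^{-A\tau}$ of a sum of at most $e^{\eta\tau}$ members of a tame family, which may depend on $A$ and $\eta$. Then it is tame.*

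Approximate each summand to accuracy $e^{-(A+\eta)\tau}$ with $e^{\eta\tau}$ walls, and add. The degree does not increase, there are at most $e^{2\eta\tau}$ walls, and the error is at most $2e^{-A\tau}$.

**(T3)** *Let $P_x(z)=z^m+x_1z^{m-1}+\dots+x_m$, with $|x|\le e^{C\tau}$. Its $j$th smallest distinct real root, set to $0$ when absent, is a tame function of $x$.*

We use induction on $m$, the case $m=1$ being trivial. Let $\xi$ be the root. Let $\zeta$ be the nearest real root of $P'P''\cdots P^{(m-1)}$, with ties broken in a fixed way, and let $s=|\xi-\zeta|$. By (F1), boundedly many walls decide whether $\xi$ exists and which root of which derivative $\zeta$ is. By induction, $\zeta$ is tame.

If $s>0$, we claim that

$$|P^{(i+1)}(\xi)|\le C\,|P^{(i)}(\xi)|/s\qquad(1\le i<m). \tag{C1}$$

Suppose this holds for all indices above $i$. By Taylor's formula, $P^{(i+1)}$ keeps its sign and at least half its modulus on $|z-\xi|\le cs$. Since $P^{(i)}$ has no zero there, $|P^{(i)}(\xi)|\ge cs|P^{(i+1)}(\xi)|/2$. Downward induction proves (C1). As $P^{(m)}=m!$, it follows that

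$$|P'(\xi)|\ge cs^{m-1},\qquad \left|\frac{P'(z)}{P'(\xi)}-1\right|\le C\,\frac{|z-\xi|}{s}\quad\text{for }|z-\xi|\le s. \tag{C2}$$

Put $h=e^{-\eta\tau}$ and $\delta=e^{-(A+1)\tau}$. Take a spline $\tilde\zeta$ within $h\delta$ of $\zeta$. Where $s\le\delta$, it already approximates $\xi$.

Where $s>\delta$, both $s$ and $|P'(\xi)|$ lie between $e^{-C\tau}$ and $e^{C\tau}$. Locate $\xi-\zeta$ and $P'(\xi)$ on signed geometric grids of ratio $1+h$. By (F1), this takes $O(\tau/h)$ walls of bounded degree. On each cell we obtain constants $s_0$ and $\kappa$ with

$$|\xi-\zeta-s_0|\le hs,\qquad |P'(\xi)/\kappa-1|\le h .$$

Start at $z_0=\tilde\zeta+s_0$, which is within $2hs$ of $\xi$, and iterate $z\mapsto z-P_x(z)/\kappa$. By (C2), each step multiplies the error by at most $Ch$. A number of steps independent of $\tau$ gives accuracy $e^{-A\tau}$. On each cell the result is a polynomial in $x$ of bounded degree, with coefficients $e^{O(\tau)}$.

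**(T4)** *If $g$ is tame, so is $g_+=\max(g,0)$.*

Approximate $g$ within $e^{-(A+1)\tau}$ by a spline of order $n$. Replace each piece $P$ by

$$\hat P=P+e^{-(A+2)\tau}t^{n+1}.$$

This changes it by at most $e^{-(A+1)\tau}$, and makes it a constant multiple of a monic polynomial in $t$. The coefficients of that polynomial are polynomials in $x$ of size $e^{O(\tau)}$. Boundedly many walls in $x$ fix the number of its real roots $\xi_j(x)$ and its signs between them. On each resulting cell,

$$\hat P_+=\hat P\,\Big(\iota_0+\sum_j\iota_j\mathbf 1[t>\xi_j(x)]\Big),\qquad \iota_j\in\{0,\pm1\}.$$

Replace each $\xi_j$ by the spline of (T3), of accuracy $e^{-A'\tau}$, composed with the polynomial coefficients. Since $n$ is already fixed, we may require these splines to have at most $e^{\eta\tau}$ walls and pieces. All new walls have an allowed form. The expression changes only when $t$ is within $e^{-A'\tau}$ of a root. There $|\hat P|\le e^{(C-A')\tau}$, with $C$ independent of $A'$. Take $A'$ large, and do this for every piece.

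**(T5)** *If $Y$ is tame and takes values in a fixed bounded set, then $\nabla E(Y)$ and $H(Y)$ are tame.*

By (T1), it suffices to treat $\psi(g)$, where $\psi$ is $w'$ or $w''$ and $g$ is tame with values in a fixed compact interval. The function $\psi$ is $\theta$-Hölder. It is analytic off a finite set $F$, in which we include the endpoints, and $|\psi^{(p)}(z)|\le C_p\operatorname{dist}(z,F)^{-p}$. For (1) this follows by differentiation. For any continuous semialgebraic $\psi$ it follows from Puiseux expansions, with some $\theta>0$.

Put $h=e^{-\eta\tau/2}$. From each midpoint between neighboring points of $F$, place knots whose distances to $F$ shrink by successive factors $1+h$. Stop once the distance is below $e^{-(A+1)\tau/\theta}$, and add the points of $F$. This gives $O(\tau/h)$ knots $z_j$.

On intervals touching $F$, interpolate $\psi$ linearly. On the others, interpolate at $p$ equally spaced points including both ends, with error at most $C_ph^p$. For $p>2(A+1)/\eta$, the resulting continuous function is within $e^{-A\tau}$ of $\psi$. It can be written as

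$$S(z)+\sum_j(z-z_j)_+S_j(z),$$

where the polynomials $S,S_j$ have bounded degree and coefficients $e^{O(\tau)}$. After substituting $g$, the summands form a tame family by (T1) and (T4). Now apply (T2).

*Proof of Lemma 2.* By periodicity, take $Z\in[0,L]^D$. We first show that the trajectories $\bar X(t)=\Phi_tZ$, $0\le t\le\tau$, form a tame family. They are uniformly bounded by (A1). Partition $[0,\tau]$ into $\lceil\tau/h\rceil$ intervals $I$ of length at most $h=e^{-\eta\tau/2}$. Let $Y_0$ be the exact value of $\bar X$ at the left end of $I$, and set

$$Y_{p+1}(t)=Y_0-\int_0^t\mathbf 1_I(s)\,\nabla E(Y_p(s))\,ds .$$

For fixed $p$, the functions $\mathbf 1_IY_p$ form a tame family by (T1) and (T5). On $I$ we have $|Y_p-\bar X|\le(\Lambda h)^{p+1}$. Hence $\bar X$ is tame by (T2).

Define $U(t)$ by $\dot U=-H(\bar X)U$ and $U(0)=\mathrm{Id}$. Its inverse solves $\frac{d}{dt}U^{-1}=U^{-1}H(\bar X)$. The coefficients are tame, so the same argument applies, now with error $e^{\Lambda\tau}(\Lambda h)^{p+1}$. Thus $U$ and $U^{-1}$ are tame.

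Set $\beta=\Lambda+(\Lambda+2)/\theta$ and let $|x|\le2e^{-\beta\tau}$. The deviation $y(x,t)=\Phi_t(Z+x)-\bar X(t)$ is the unique fixed point of

$$(\mathcal Ky)(x,t)=U(t)x+U(t)\int_0^tU(s)^{-1}\,\mathcal N\big(s,y(x,s)\big)\,ds,$$

where

$$\mathcal N(s,y)=\nabla E(\bar X(s))+H(\bar X(s))\,y-\nabla E(\bar X(s)+y).$$

On $|y|\le r=4e^{(\Lambda-\beta)\tau}$, the function $\mathcal N$ has Lipschitz constant at most $Cr^\theta$. Also $\|U(t)U(s)^{-1}\|\le e^{\Lambda\tau}$. On the sup-norm ball of radius $r$, the Lipschitz constant of $\mathcal K$ is therefore at most

$$C\tau e^{\Lambda\tau}r^\theta\le C\tau e^{-2\tau}\le e^{-\tau}.$$

Since $|\mathcal K0|\le r/2$, the ball is mapped into itself, and $|y-\mathcal K^p0|\le e^{-p\tau}$. For each fixed $p$, the family $\mathcal K^p0$ is tame by (T1) and (T5). By (T2), $y$ is tame. Setting $t=\tau$ proves the lemma. ∎

## Appendix D: Degenerate saddles

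We prove Theorem 3 by parametric transversality. For a related use of generic parameters in disk packings, see Ref. [21].

For a graph $G$ on the particles, let $E_G$ be the part of (1) carried by its edges. Restrict it to the open set where all these pairs overlap strictly. It is invariant under separate translations of the components of $G$, so we pin one particle in each component.

Consider the $C^1$ map $(X,k)\mapsto\nabla E_G$ in the remaining coordinates. Suppose that $u$ is orthogonal to the range of its derivative, and write $u_{ij}=u_i-u_j$. Varying $k_{ij}$ gives $\mathbf r_{ij}\cdot u_{ij}=0$ on each edge, where $\mathbf r_{ij}$ is the separation vector. Varying $X$ gives $H_Gu=0$, where $H_G$ is the Hessian of $E_G$. Hence

$$0=u\cdot H_Gu=\sum_{ij\in G}k_{ij}\left[\frac{4w''}{\sigma_{ij}^4}(\mathbf r_{ij}\cdot u_{ij})^2+\frac{2w'}{\sigma_{ij}^2}|u_{ij}|^2\right].$$

The first term in each bracket vanishes, and $w'<0$. So $u_{ij}=0$ on every edge, and pinning gives $u=0$.

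The zeros of the map thus form a $C^1$ manifold with the same dimension as the space of stiffnesses. By Sard's theorem, almost every $k$ is a regular value of the projection from this manifold. For such $k$, the pinned Hessian is invertible at every critical point of $E_G$. This holds for all of the finitely many graphs at once.

Now let $X$ be an equilibrium of $E$ with no negative eigenvalue, and let $G$ be its graph of strictly overlapping pairs. The other pairs contribute nothing to the energy, gradient or Hessian at $X$. The pinned Hessian of $E_G$ is then positive definite, so $X$ is a local minimum of $E_G$. Since $E\ge E_G$ with equality at $X$, it is a local minimum of $E$. Thus almost every $k$ gives no degenerate saddle.

By (F1), the parameters that do give a degenerate saddle are described by polynomial sign conditions. A null set of this kind lies in the zero set of the product of the nonzero polynomials that describe it. This proves (a).

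For (b), the fixed packing fraction makes $L$ a semialgebraic function of $R=(R_i)$. By Fubini's theorem and the same reasoning, the exceptional pairs $(R,k)$ lie in the zero set of a nonzero polynomial

$$\mathcal P(R,k)=\sum_{\mathbf m}c_{\mathbf m}(R)\prod_{i<j}k_{ij}^{m_{ij}}.$$

By (F1), its degree is at most some $q_0(N,d,\alpha)$. It remains to show that the analytic function $\mathcal P(R,\sigma^\nu)$ is not identically zero on positive radii, since its zero set is then null.

Suppose that it vanishes identically. The complex hyperplanes $R_i+R_j=0$ are distinct, so there are loops with any prescribed winding numbers $\mathbf n=(n_{ij})$ around them. Analytic continuation along such a loop gives

$$\sum_{\mathbf m}c_{\mathbf m}(R)\Big(\prod_{i<j}\sigma_{ij}^{\nu m_{ij}}\Big)e^{2\pi\mathrm i\,\nu\,\mathbf m\cdot\mathbf n}=0 .$$

By the condition on $\nu$, the characters $\mathbf n\mapsto e^{2\pi\mathrm i\nu\mathbf m\cdot\mathbf n}$ are distinct, and hence linearly independent. Every $c_{\mathbf m}$ would vanish, a contradiction. ∎

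## Appendix E: Coincident centers

Let $\varrho(X)=\min_{i<j}r_{ij}/\sigma_{ij}$. We show that almost every trajectory of the *unrounded* potential exists for all $t\ge0$ and has $\inf_t\varrho>0$.

Where $\varrho>0$, the speed is bounded. Writing $V_{ij}(r)$ for the pair energy,

$$\operatorname{tr}H=2\sum_{i<j}\left[V_{ij}''+(d-1)V_{ij}'/r_{ij}\right]\le C-c/\varrho .$$

By Liouville's formula, the Jacobian of $\Phi_t$ is at least $e^{-Ct}$. The starting points with $\varrho\le2s$ at time $t$ therefore have volume at most $Ce^{Ct}s^d$. A trajectory that first reaches $\varrho\le s$ by time $T$ has $\varrho\le2s$ at the last preceding point of a time grid of spacing $cs$. Such trajectories have total volume at most $C(T)s^{d-1}$. Letting $s\to0$ shows that almost no trajectory reaches a coincidence in finite time.

Now fix $s$ so small that $\operatorname{tr}H\le-1$ when $\varrho\le2s$. The set of points that stay in this region forever is mapped injectively into itself by $\Phi_1$, with Jacobian at least $e$. It is therefore null, and so are its preimages.

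Each passage from $\varrho=2s$ to $\varrho=s$ has length at least $cs$, and takes place where the potential agrees with its rounding at $a=s$. By (A1) it costs a fixed energy, so a trajectory makes finitely many such passages. Almost every trajectory thus eventually stays in $\varrho\ge s$, which proves the claim.

The fraction of trajectories changed by rounding therefore tends to zero with $a$. Moreover, (3) holds for the unrounded potential whenever $K$ satisfies the hypotheses of Theorem 2 and contains no coincident centers: choose $a<\min_K\varrho$.

## Appendix F: A finitely smooth landscape with a fractal boundary

Fix an integer $p\ge2$ and a number $\lambda>p+1$. On $(\mathbb R/4\pi\mathbb Z)^3$, let

$$E=g(z)\cos x-f(y)\,\psi(x)\sin z,\qquad g(z)=1+\lambda(1-\cos z),$$

where $\psi\ge0$ is a nonzero smooth bump supported in $(1,2)$ and $f$ is a small $C^p$ function. The flow is

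$$\dot x=g\sin x+f\psi'\sin z,\qquad \dot y=f'\psi\sin z,\qquad \dot z=-\lambda\cos x\sin z+f\psi\cos z .$$

In the strip $1\le x\le2$ we have $\dot x\ge1/2$. The equilibria are thus the lines $\sin x=\sin z=0$, and all are local minima or strict saddles. A trajectory leaving the strip with $0<\pm z<\pi$ converges to the minimum $x=\pi$, $z=\pm\pi$.

A plane of constant $y$ on which $f'=0$ and $f=\pm h$ is invariant. For small $h>0$, variation of constants in the equation for $z$ shows that a trajectory entering the strip with $|z|\le ch$ leaves it with $0<\pm z<\pi$. Before the strip,

$$\frac{g(z)}{\sin z}\,dz=-\lambda\cot x\,dx,$$

and $g(z)/\sin z=1/z+O(1)$. A trajectory starting at $0<x_0\le1$, $|z_0|\le1$ therefore enters with $|z|\le Cx_0^\lambda$. All such points of the plane with $x_0\le ch^{1/\lambda}$ reach the minimum selected by the sign of $f$.

Choose smooth bumps $\omega_j$, $j\ge2$, with disjoint supports, each equal to $1$ on an interval $I_j$. Set

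$$f(y)=\sum_j\epsilon_j^{p+1}\omega_j(y)\cos(y/\epsilon_j).$$

Let $\epsilon_j\to0$ so fast that the sum converges in $C^p$, is small, and satisfies $|I_j|\ge\epsilon_j^{1/j}$. Over $I_j$, invariant planes of opposite sign alternate with spacing $\pi\epsilon_j$. For large $j$, the whole slab

$$\big(0,c\,\epsilon_j^{(p+1)/\lambda}\big]\times I_j\times[-1,1]$$

thus lies within $2\pi\epsilon_j$ of the boundary of the basin of $x=z=\pi$. Its volume is at least $c\,\epsilon_j^{(p+1)/\lambda+1/j}$. The upper box-counting dimension of this boundary is therefore at least $3-(p+1)/\lambda$, which exceeds $2$ and tends to $3$ as $\lambda\to\infty$.
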